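\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{subsection}

\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Surfaces in $\PP^3$ with irrational Hilbert--Kunz multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13D40, 14K05, 14J60}

\begin{abstract}
In every positive characteristic we construct a form in four variables
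whose Hilbert--Kunz multiplicity is irrational. We also find a smooth
projective surface with irrational Hilbert--Kunz multiplicity, and a
smooth projective threefold for which it is transcendental.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local or graded ring of characteristic $p$.
The Hilbert--Kunz multiplicity of an $\mm$-primary ideal $I$ is
$$\ehk(I)=\lim_{q\to\infty}\ell(R/I^{[q]})/q^{\dim R},$$
where $q$ runs through the powers of $p$, and $I^{[q]}$ is generated by the
$q$th powers of the elements of $I$. One puts $\ehk(R)=\ehk(\mm)$.
P.~Monsky [11] proved that the limit exists, and raised the question of its
rationality. It is rational for diagonal hypersurfaces [6], and for
standard graded rings of dimension two [2], [16].

The first irrational values were found by H.~Brenner [3]. He started from a
module of finite length over the coordinate ring of a quartic surface, and
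passed from the module to a ring by a further construction. Recently
H.~L.~Truong [17] proved a conjecture of Monsky [12] on the nodal cubic.
This gives hypersurface rings in characteristic two with irrational
multiplicity in dimension four, and with transcendental multiplicity in
dimension seven.

The work closest to ours is the preprint [19], which uses Abelian surfaces
to obtain a primary ideal $I$ with irrational multiplicity in a
three-dimensional ring. It follows that the non-normal subring $k+I$ has
irrational multiplicity. To our knowledge, the question has remained open
for three-dimensional hypersurface rings, and for the coordinate rings of
smooth projectively normal surfaces. We answer it for both classes, in all
characteristics.

\subsection{}
Fix an algebraically closed field $k$ of characteristic $p>0$. Our main
result is the following.

\begin{thm}
\label{hyper}
There is an irreducible homogeneous polynomial $G\in k[x,y,z,w]$ such that
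$$\ehk\big(k[x,y,z,w]/(G)\big)=\frac{1553+\phi}{1998}\,\deg G,
\qquad\text{where}\quad\phi=\frac{3780+25\sqrt3}{222^2}.$$
In particular this multiplicity is irrational.
\end{thm}

By [2] and [16], no form in fewer than four variables has irrational
multiplicity. Taking $k=\overline{\mathbb F}_p$ gives examples defined over
finite fields.

\subsection{}
The surface $G=0$ is a singular image of an Abelian surface, and the
Abelian surface is itself an example. Let $E$ be any elliptic curve over
$k$, and put $X=E\times E$. Let $F_1=\{0\}\times E$ and $F_2=E\times\{0\}$,
let $F_3$ be the diagonal, and define
$$L=\OO_X(4F_1+5F_2+6F_3),\qquad L'=\OO_X(5F_1+6F_2+4F_3).$$

\begin{thm}
\label{surface}
The ring $R=\bigoplus_{n\geq0}H^0(X,L^n)$ is generated in degree one, and
$$\ehk(R)=74\left(\frac{3683+4\sqrt3}{83^2}
-\frac{6237-16\sqrt3}{239^2}\right).$$
\end{thm}

Thus $R$ is a normal standard graded domain of dimension three, with an
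isolated singularity, and $\ehk(R)$ is irrational. Passing to the smooth
threefold $\PP(L\oplus L')$ gives

\begin{thm}
\label{threefold}
The ring $R'=\bigoplus_{i,j\geq0}H^0(X,L^i\otimes L'^j)$, graded by $i+j$,
is generated in degree one. The number $\ehk(R')$ is transcendental, and
depends neither on $p$ nor on $E$.
\end{thm}

Projective bundles over $E\times E$ are a known source of irrational and
transcendental volumes; the idea is due to S.~D.~Cutkosky [4] and to
A.~K\"uronya, V.~Lozovanu and C.~Maclean [9].

\subsection{}
To compute $\ehk(R)$ one needs the cohomology of the Frobenius pull-backs
of a syzygy bundle of rank $73$. This bundle is an integral transform of a
sheaf of rank one, the ideal sheaf of a point. The relation between the
cohomology of the two was exploited by Z.~Jiang and G.~Pareschi ([8],
Proposition 8.1).

We resolve the ideal of a point by two semi-homogeneous bundles.
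Resolutions of this kind appear in work of M.~Lahoz and A.~Rojas [10],
[15], and ours has the numerical type which [15] attaches to a polarization
of type $(1,3)$. A.~Ito [7] used such resolutions to find a complex Abelian
surface with irrational basepoint-freeness threshold. In sections 2 and 3
we give a direct construction, valid for every $E$ and every $p$.

Section 4 computes the Hilbert functions of the Frobenius neighbourhoods of
a point, and of the rings $R/\mm^{[q]}$. The first computation produces the
number $\phi$; irrational integrals of Hilbert functions of finite
subschemes of an Abelian surface are also the basis of [19]. In section 5
we use Cayley--Bacharach duality to show that $\phi$ is detected by an
ideal with only four generators, all of the same degree. This proves
Theorem \ref{hyper}. The other two theorems are proved in section 6.

\begin{nota}
All varieties are over $k$, and points are closed points. The letter $q$
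denotes a power of $p$, possibly $1$, and $\ell$ denotes length. We often
write a line bundle and its numerical class with the same letter. On an
Abelian variety, $[m]$ is multiplication by $m$.

Given a finite subscheme $W\subset X$, we write $W_q$ for the subscheme
with ideal $\I_W^{[q]}$. The absolute $q$th power Frobenius map
$\Fr:X\to X$ is flat, so $\I_W^{[q]}=\Fr^*\I_W$ and
$\ell(W_q)=q^2\ell(W)$.
\end{nota}


\section{Bundles with a Slope}

Throughout this section $Y$ is an Abelian variety of dimension $g$. We
collect the parts of S.~Mukai's theory of semi-homogeneous bundles [13]
which we need, in a form which involves no restriction on $p$.

\subsection{}
It is convenient to work with the following property.

\begin{dfn}
A vector bundle $V$ on $Y$ has {\it slope} $\delta\in\NS(Y)_{\Q}$ if, for
some $m\geq1$, the bundle $[m]^*V$ has a filtration whose factors are line
bundles of class $m^2\delta$.
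\end{dfn}

Any multiple of $m$ then serves equally well. Slopes add under tensor
product, change sign under duality, and are unchanged by translation. They
are compatible with pull-back by homomorphisms, and pull-back by the
absolute $q$th power Frobenius map multiplies them by $q$. If $V$ has rank
$r$ and slope $\delta$, then pulling back by $[m]$ shows that
$$c_1(V)=r\delta,\qquad\chi(V)=r\delta^g/g!.$$

Suppose that $u:Y'\to Y$ is an isogeny and $N$ is a line bundle of class
$u^*\delta$. Then $u_*N$ has slope $\delta$. Indeed, a composition series
of $\OO_{\ker u}$ gives a filtration of $u^*u_*N$ by translates of $N$, and
some $[m]$ factors through $u$.

\subsection{}
A class $\delta$ is non-degenerate if $\delta^g\neq0$. A line bundle with
non-degenerate class has cohomology in exactly one degree, called the
index. The index depends only on the ray spanned by the class, and is
preserved by pull-back under isogenies ([14], \S16).

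\begin{lemma}
\label{index}
If $V$ has a non-degenerate slope of index $j$, then $H^i(Y,V)=0$ for all
$i\neq j$.
\end{lemma}

\begin{proof}
Take $m$ as in the definition and put $U=[m]_*\OO_Y$. By the projection
formula, $V\otimes U\otimes\beta$ has cohomology only in degree $j$, for
every $\beta\in\Pic^0(Y)$. The bundle $U$ is translation invariant, so it
has a filtration with factors in $\Pic^0(Y)$ ([13], Theorem 4.17). Let
$\alpha\subset U$ be the first step.

Let $i$ be the least integer such that $H^i(V\otimes\beta)\neq0$ for some
$\beta\in\Pic^0(Y)$. By minimality, this group injects into
$H^i(V\otimes\beta\otimes\alpha^{-1}\otimes U)$, so $i=j$. Using the last
factor of $U$ in the same way, the greatest such integer is also $j$.
\end{proof}

\subsection{}
We also need a semi-stability property. Recall that every effective divisor
on an Abelian variety is nef.

\begin{lemma}
\label{sub}
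Suppose $g=2$. Let $V$ have slope $\delta$, and let $Q\subset V$ be a
subsheaf of rank $t$. Then $t\delta-c_1(Q)$ is nef. If this class is zero,
then $\chi(Q)\leq t\delta^2/2$.
\end{lemma}

\begin{proof}
Intersect $[m]^*Q$ with the given filtration of $[m]^*V$. There are $t$
non-zero factors. They have the form $N_i(-C_i)\otimes\I_{W_i}$, where
$N_i$ has class $m^2\delta$, the divisor $C_i$ is effective or zero, and
$W_i$ is finite. Hence $m^2(t\delta-c_1(Q))=\sum C_i$ is nef. If it is zero
then every $C_i$ is zero, and
$m^4\chi(Q)=\chi([m]^*Q)\leq tm^4\delta^2/2$.
\end{proof}


\section{A Resolution of the Ideal of a Point}

Here we construct the resolution on $X=E\times E$ from which all our
computations follow.

\subsection{}
A symmetric integral $n\times n$ matrix $\xi$ defines a class in
$\NS(E^n)$. This assignment is additive, and takes $vv^t$, for $v\in\Z^n$,
to the pull-back of a point under $(x_i)\mapsto\sum v_ix_i$. Pull-back by
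an integral matrix $T$ takes $\xi$ to $T^t\xi T$. Diagonalising, one sees
that a line bundle of class $\xi$ has Euler characteristic $\det\xi$, and
that when $\det\xi\neq0$ the index is the number of negative eigenvalues.

We use the same notation for rational and real classes, and write
$\xi<\eta$ when $\eta-\xi$ is positive definite. On $X$ one has
$\xi^2=2\det\xi$, and $F_i\cdot F_j=1$ for $i\neq j$. Put
$$A=F_1+F_2+F_3=\begin{pmatrix}2&-1\\-1&2\end{pmatrix},$$
so that $A\cdot F_i=2$ and $A^2=6$, and define
$$s_1=\tfrac12A,\quad r_1=4,\qquad s_2=\tfrac23A,\quad r_2=3.$$

\subsection{}
There exist bundles $V_i$ on $X$ of rank $r_i$ and slope $-s_i$. For $V_1$,
consider the isogeny $(x,y)\mapsto(2x,y)$ of degree $4$. The pull-back of
$-s_1$ is the integral matrix
$\left(\begin{smallmatrix}-4&1\\1&-1\end{smallmatrix}\right)$, and we take
the direct image of a line bundle of this class.

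For $V_2$, take an isogeny of degree $3$ onto $E$, and let $W$ be the
direct image of a line bundle of degree $-1$. Pull $W$ back to $X$ by the
addition map, and tensor with $\OO_X(-F_3)$. The result has slope
$$-\frac13\begin{pmatrix}1&1\\1&1\end{pmatrix}
-\begin{pmatrix}1&-1\\-1&1\end{pmatrix}=-s_2.$$

\begin{prop}
\label{res}
For any point $o\in X$ there is an exact sequence
$$0\lra V_2\lra V_1\lra\I_o\lra0,$$
where $V_i$ is a vector bundle of rank $r_i$ and slope $-s_i$.
\end{prop}

\begin{proof}
Start with the bundles just constructed. They satisfy
$$c_1(V_1)=c_1(V_2)=-2A,\qquad\chi(V_1)=3,\qquad\chi(V_2)=4.$$
The bundle $V_2^\vee\otimes V_1$ has ample slope $A/6$ and Euler
characteristic $1$, so by Lemma \ref{index} there is a non-zero map
$V_2\to V_1$. Let $Q\subset V_1$ be the saturation of its image. This is a
vector bundle of some rank $t$ with $1\leq t\leq3$. Applying Lemma
\ref{sub} to $Q\subset V_1$ and to $Q^\vee\subset V_2^\vee$ shows that
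$$T=-ts_1-c_1(Q),\qquad T'=ts_2+c_1(Q)$$
are both nef. Their sum is $tA/6$. Since $s_1\cdot F_i=1$, each
$T\cdot F_i$ is an integer, and it lies between $0$ and $t/3$.

Suppose $t\leq2$. Then $T\cdot A=0$, so $T=0$ by the Hodge index theorem.
Put $P=V_1/Q$. Applying Lemma \ref{sub} to $Q\subset V_1$ and to
$P^\vee\subset V_1^\vee$ gives
$$\chi(Q)\leq3t/4,\qquad
\chi(P)\leq\chi(P^{\vee\vee})=\chi(P^\vee)\leq3(4-t)/4.$$
As $\chi(Q)+\chi(P)=3$, equality holds throughout. This is impossible,
because $3t/4$ is not an integer.

Thus $t=3$, the map $V_2\to Q$ is injective, and $T'$ is the class of the
divisor $C$ on which its determinant vanishes. Now $T=A/2-C$ is nef, so
$$A\cdot C\leq3,\qquad C^2\leq\tfrac12A\cdot C,\qquad
\tfrac32-A\cdot C+C^2\geq0.$$
Since $C^2$ is even and non-negative, the first two inequalities give
$C^2=0$, and the third gives $A\cdot C\leq1$. But every irreducible curve
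has positive intersection with at least two of the $F_i$, since a curve
which has intersection zero with $F_i$ is a translate of $F_i$. Hence $C=0$
and $V_2=Q$.

The cokernel of $V_2\to V_1$ is therefore torsion-free of rank $1$, with
$c_1=0$ and $\chi=-1$. So it has the form $\I_x\otimes\alpha$, with
$x\in X$ and $\alpha\in\Pic^0(X)$. Twisting by $\alpha^{-1}$ and
translating gives the result.
\end{proof}


\section{Two Rank Computations}

In this section we use Proposition \ref{res} to find the ranks of an
evaluation map and of a multiplication map.

\subsection{}
Given a positive definite real class $\xi$, let
$\lambda_1(\xi)\leq\lambda_2(\xi)$ be the roots of $\det(\xi-\lambda A)$.
These are the best constants with $\lambda_1A\leq\xi\leq\lambda_2A$. It
follows that
$$\CC=\{\xi>0:3\lambda_2(\xi)<4\lambda_1(\xi)\}$$
is a convex cone. For $M\in\CC$ with $M>s_2$, define positive definite
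matrices
$$\sigma_i(M)=(s_i^{-1}-M^{-1})^{-1}=s_i+s_i(M-s_i)^{-1}s_i.$$
In a real basis in which the form $A$ is the identity and $M$ is diagonal,
$\sigma_1(M)$ and $\sigma_2(M)$ are diagonal, with respective entries
\begin{equation}
\label{entries}
\big(2-1/\lambda_j(M)\big)^{-1}\quad\text{and}\quad
\big(\tfrac32-1/\lambda_j(M)\big)^{-1}\qquad(j=1,2).
\end{equation}

\begin{lemma}
\label{cover}
Let $(\sigma_1,\sigma_2)$ be either $(s_1,s_2)$ or
$(\sigma_1(M),\sigma_2(M))$. Then each $\xi\in\CC$ satisfies at least one
of the inequalities $\xi>\sigma_1$ and $\xi<\sigma_2$.
\end{lemma}

\begin{proof}
There is a number $\gamma$ with $\sigma_1\leq\gamma A$ and
$\sigma_2\geq\frac43\gamma A$. In the first case take $\gamma=1/2$. In the
second take $\gamma=(2-1/\lambda_1(M))^{-1}$; by (\ref{entries}), the
condition on $\sigma_2$ is then equivalent to
$3\lambda_2(M)\leq4\lambda_1(M)$. If $\lambda_1(\xi)>\gamma$ then
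$\xi>\sigma_1$. Otherwise $\lambda_2(\xi)<\frac43\gamma$, so
$\xi<\sigma_2$.
\end{proof}

For a positive definite matrix $\sigma$, define
$$f^-_\sigma(\xi)=\begin{cases}\det(\xi-\sigma)&\text{if }\xi<\sigma,\\
0&\text{otherwise,}\end{cases}\qquad
f^+_\sigma(\xi)=\begin{cases}0&\text{if }\xi>\sigma,\\
-\det(\xi-\sigma)&\text{otherwise.}\end{cases}$$
The functions which will give our ranks are
$$h=4f^+_{s_1}+3f^-_{s_2},\qquad
h_M=4\det(M-s_1)f^+_{\sigma_1(M)}+3\det(M-s_2)f^-_{\sigma_2(M)}.$$

\subsection{}
For a line bundle $M$, let $H^0(M)^{[q]}\subset H^0(M^q)$ be the space of
$q$th powers of sections of $M$.

\begin{prop}
\label{rank}
Let $N$ be a line bundle on $X$ of class $q\xi$, with $\xi\in\CC$.

(a) Suppose $\det(\xi-s_i)\neq0$ for $i=1,2$. Then for any point $o\in X$,
the cokernel of the map $H^0(N)\to H^0(N|_{o_q})$ has dimension
$q^2h(\xi)$.

(b) Let $M$ be a line bundle with $M\in\CC$ and $M>s_2$, and suppose
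$\det(\xi-\sigma_i(M))\neq0$ for $i=1,2$. Then the cokernel of the map
$$H^0(M)^{[q]}\otimes H^0(N)\lra H^0(M^q\otimes N)$$
has dimension $q^2h_M(\xi)$.
\end{prop}

\begin{proof}
In each case we identify the cokernel with $H^1(K)$, for a sheaf $K$ on an
Abelian variety with the following properties. One has $H^j(K)=0$ for
$j\geq2$, and there is an exact sequence
$$0\lra K_2\lra K_1\lra K\lra0,$$
where $K_i$ is a bundle whose slope is non-degenerate, of the same index as
$\xi-\sigma_i$, and
$$\chi(K_i)=q^2c_i\det(\xi-\sigma_i).$$
Here $(\sigma_i,c_i)$ stands for $(s_i,r_i)$ in case (a), and for
$(\sigma_i(M),r_i\det(M-s_i))$ in case (b).

In case (a), take $K=N\otimes\Fr^*\I_o$ and $K_i=N\otimes\Fr^*V_i$. All the
claims hold, because $N$ is ample and $K_i$ has slope $q(\xi-s_i)$.

In case (b), let $f:X\to X'$ be the relative $q$th power Frobenius map. It
is an isogeny of degree $q^2$. The surface $X'$ is the square of the
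Frobenius twist of $E$, and $f^*$ multiplies matrices by $q$. The Frobenius
twist $M'$ of $M$ has the same matrix as $M$, and
$f^*H^0(M')=H^0(M)^{[q]}$. The smooth homomorphism
$$d:X'\times X\lra X',\qquad d(x',x)=x'-f(x),$$
has as kernel the graph $\Gamma$ of $f$. The map in (b) is then identified
with restriction of sections of the ample bundle $M'\boxtimes N$ to
$\Gamma$. Apply Proposition \ref{res} at the origin of $X'$, and put
$$K=(M'\boxtimes N)\otimes d^*\I_0,\qquad
K_i=(M'\boxtimes N)\otimes d^*V_i.$$
Ample line bundles on $X'\times X$ and on $\Gamma$ have no higher
cohomology. So the cokernel is $H^1(K)$, and $H^j(K)=0$ for $j\geq2$.

Under the isogeny $f\times1:X\times X\to X'\times X$, which has degree
$q^2$, the slope of $K_i$ pulls back to
$$q\begin{pmatrix}M-s_i&s_i\\s_i&\xi-s_i\end{pmatrix}.$$
The block $M-s_i$ is positive definite, and its Schur complement is
$\xi-\sigma_i(M)$. This gives the required index and Euler characteristic.

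Now apply Lemma \ref{index}, in either case. If $\xi>\sigma_1$ then
$H^1(K)=H^2(K_2)$. This space has dimension $\chi(K_2)$ if $\xi<\sigma_2$,
and is zero otherwise. If $\xi>\sigma_1$ fails, then $\xi<\sigma_2$ by
Lemma \ref{cover}. Then $H^0(K_1)=H^1(K_2)=0$, so $H^0(K)=0$ and
$$\dim H^1(K)=-\chi(K)=\chi(K_2)-\chi(K_1).$$
These are the values stated.
\end{proof}

\subsection{}
We now specialise to the bundles of the introduction. One has
$$\det(L-\lambda A)=\det(L'-\lambda A)=3\lambda^2-30\lambda+74,$$
with roots $5\pm1/\sqrt3$. So $L$ and $L'$ lie in $\CC$, both exceed $4A$,
and $L^2=148$. Moreover
$$4\det(xL-s_1)=296x^2-60x+3,\qquad3\det(xL-s_2)=222x^2-60x+4.$$
The roots of these polynomials are $(15\pm\sqrt3)/148$ and
$(15\pm\sqrt3)/111$. They are irrational, so Proposition \ref{rank}(a)
applies to every positive power $N$ of $L$. The inequality $xL>s_1$ holds
precisely when $x$ exceeds the larger root of the first polynomial, and
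$xL<s_2$ holds precisely when $x$ is less than the smaller root of the
second.

If $x_0$ is a root of $\alpha x^2-2\beta x+\gamma$, then
\begin{equation}
\label{integral}
\int_0^{x_0}(\alpha x^2-2\beta x+\gamma)\,dx
=\frac{\beta\gamma-2(\beta^2-\alpha\gamma)x_0}{3\alpha}.
\end{equation}
It follows that
\begin{equation}
\label{phi}
\int_0^\infty h(xL)\,dx
=\frac{2160+4\sqrt3}{111^2}-\frac{2160-4\sqrt3}{148^2}=\phi.
\end{equation}


\section{Application to Surfaces in $\PP^3$}

We now prove Theorem \ref{hyper}. We work in the ring
$R=\bigoplus H^0(X,L^n)$. Note that $L$ is very ample, since $4F_1+5F_2$ is
very ample and $6F_3$ is basepoint-free.

\subsection{}
Given a finite subscheme $W\subset X$, let $R_W$ be the image of $R$ in
$\bigoplus_{n\geq0}H^0(L^n|_W)$, and put
$$\epsilon_W(n)=\ell(W)-\dim(R_W)_n,\qquad
D(W)=\sum_{n\geq0}\epsilon_W(n).$$
The sum is finite by Serre vanishing. For a point $o\in X$, Proposition
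\ref{rank}(a) gives $\epsilon_{o_q}(n)=q^2h(nL/q)$ for $n\geq1$. This
vanishes for $n\geq q$, and by (\ref{phi}),
\begin{equation}
\label{point}
\lim_{q\to\infty}D(o_q)/q^3=\phi.
\end{equation}

The next lemma allows us to ignore the fact that $R$ is not
Cohen--Macaulay.

\begin{lemma}
\label{koszul}
Let $v_1,v_2\in R$ be homogeneous elements of positive degree, whose zero
scheme $W$ is finite. Then the kernel of the surjection
$R/(v_1^q,v_2^q)\to R_{W_q}$ has length at most $2$.
\end{lemma}

\begin{proof}
By the Koszul resolution of $\I_{W_q}$, the degree $n$ part of the kernel
embeds in $H^1(L^m)$, where $m=n-q(\deg v_1+\deg v_2)$. This space is zero
for $m\neq0$, and has dimension $2$ for $m=0$.
\end{proof}

\subsection{}
By Bertini's theorem there are sections $g_1,g_2\in R_1$ whose zero scheme
$Z$ consists of $148$ reduced points. Choose one of these points $o$, and
put $Z'=Z\setminus\{o\}$. The following is a form of the Cayley--Bacharach
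theorem (compare [5]).

\begin{lemma}
\label{cb}
One has $D(Z_q)-D(Z'_q)=2q^3-D(o_q)+O(q^2)$.
\end{lemma}

\begin{proof}
Take $n\geq0$ with $n\neq q$. Since $H^1(L^{n-q})=0$, the Koszul complex
$$0\lra L^{n-2q}\lra L^{n-q}\oplus L^{n-q}\lra L^n\lra L^n|_{Z_q}\lra0$$
of $g_1^q,g_2^q$ gives an exact sequence
$$H^0(L^n)\lra H^0(L^n|_{Z_q})\overset{\partial}{\lra}H^2(L^{n-2q}).$$
The middle term is the direct sum of $H^0(L^n|_{o_q})$ and
$H^0(L^n|_{Z'_q})$. Let $\partial_o$ be the restriction of $\partial$ to
the first summand. The kernel of $\partial_o$ is also the kernel of the
surjection $(R_{Z_q})_n\to(R_{Z'_q})_n$. Hence
$$\epsilon_{Z_q}(n)-\epsilon_{Z'_q}(n)
=q^2-\dim\ker\partial_o=\operatorname{rank}\partial_o.$$

The map $\partial$ is Yoneda product with the class of the Koszul complex.
This class generates the sheaf
$\mathcal Ext^2(\OO_{Z_q},L^{-2q})\cong\OO_{Z_q}$. As $\omega_X$ is
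trivial, Serre duality gives
$$H^0(L^n|_{Z_q})^\vee=\operatorname{Ext}^2(L^n|_{Z_q},\OO_X)
=H^0(L^{2q-n}|_{Z_q}),$$
and identifies the transpose of $\partial$ with the restriction map from
$H^0(L^{2q-n})$. These identifications respect the decomposition of $Z_q$
into $o_q$ and $Z'_q$. So $\partial_o$ has the same rank as the map
$$H^0(L^{2q-n})\lra H^0(L^{2q-n}|_{o_q}).$$
This rank is $q^2-\epsilon_{o_q}(2q-n)$ for $n\leq2q$, and is zero for
$n>2q$. Summing over $n$ gives the result, since the omitted term $n=q$
contributes $O(q^2)$.
\end{proof}

\subsection{}
The Koszul complex of $g_1,g_2$ shows that $H^1(\I_Z\otimes L^3)=0$, so
elements of $R_3$ take arbitrary values on $Z$. Choose $a\in R_3$ which
vanishes on $Z'$ but not at $o$. Choose $b\in R_3$ which vanishes at $o$
and at no point of $Z'$.

The subspace $g_1R_2+g_2R_2$ of $R_3$ has base locus $Z$. After adding a
general element of it to $b$, we may therefore assume that the common zero
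scheme $W$ of $a$ and $b$ is finite. It is disjoint from $Z$, and has
length $9\cdot148=1332$. Finally, choose $u\in R_2$ which vanishes at no
point of $W$. The ideals
$$J=(g_1,g_2,a,b),\qquad I=(ug_1,ug_2,a,b)$$
have no zeros on $X$, so both have finite colength.

\begin{lemma}
\label{J}
One has $\ehk(J)=442+2\phi$.
\end{lemma}

\begin{proof}
Put $B=R_{Z_q}$. By Lemma \ref{koszul}, the lengths of $R/J^{[q]}$ and
$B/(a^q,b^q)$ differ by at most $2$. The section $a^q$ is zero on $Z'_q$
and invertible on $o_q$, and the reverse holds for $b^q$. So
$$(a^q,b^q)B=a^qB\oplus b^qB\cong R_{o_q}(-3q)\oplus R_{Z'_q}(-3q).$$
Subtracting Hilbert functions and summing over all degrees gives
$$\ell\big(B/(a^q,b^q)\big)=3q\cdot148q^2-D(Z_q)+D(o_q)+D(Z'_q).$$
By Lemma \ref{cb} this equals $442q^3+2D(o_q)+O(q^2)$. Now use
(\ref{point}).
\end{proof}

\begin{lemma}
\label{I}
One has $\ehk(I)=2664+\ehk(J)$.
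\end{lemma}

\begin{proof}
This time put $B=R_{W_q}$. By Lemma \ref{koszul}, we may compute the
colengths of $I^{[q]}$ and $J^{[q]}$ in $B$, with an error of at most $2$.
The element $u^q$ is not a zero-divisor on $B$, so
$$\ell\big(B/(u^qg_1^q,u^qg_2^q)\big)
=\ell(B/u^qB)+\ell\big(B/(g_1^q,g_2^q)\big).$$
Since $u^q$ has degree $2q$, and $\dim B_n=1332q^2$ for large $n$, the
first term on the right is $2664q^3$.
\end{proof}

\subsection{}
We can now complete the proof of Theorem \ref{hyper}. The four generators
of $I$ all have degree $3$. Let $S\subset R$ be the subalgebra they
generate. Since $I$ has finite colength, $R$ is a finite $S$-module. Thus
$S$ is a domain of dimension three, and
$$S\cong k[x,y,z,w]/(G)$$
for an irreducible homogeneous polynomial $G$.

For large $m$, the leading term of $\dim S_{3m}$ is $\frac12(\deg G)m^2$,
and that of $\dim(R_{3m}\oplus R_{3m+1}\oplus R_{3m+2})$ is
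$3\cdot74\cdot(3m)^2$. So $R$ has rank $3996/\deg G$ over $S$.

For a finite extension of local domains $S\subset R$ with the same residue
field, $\ehk(\mm_SR)$ is $\ehk(S)$ times the rank of $R$ over $S$ ([18],
Theorem 2.7). We apply this after localising at the homogeneous maximal
ideals. Here $\mm_SR=I$, so Lemmas \ref{J} and \ref{I} give
$$\ehk(S)=\frac{3106+2\phi}{3996}\,\deg G,$$
as required. \qed


\section{Application to Smooth Varieties}

In this last section we deduce Theorems \ref{surface} and \ref{threefold}
from Proposition \ref{rank}(b).

\subsection{}
Let $M$ be $L$ or $L'$. Since $\lambda_1(M)>2$, formula (\ref{entries})
shows that $\sigma_1(M)<\sigma_2(M)<A$. If $x,y\geq0$ and $x+y\geq1$, then
the class $\xi=xL+yL'$ lies in $\CC$ and exceeds $A$. For such $\xi$ one
has $h_M(\xi)=0$, and the map of Proposition \ref{rank}(b) is surjective.
Taking $q=1$, we see that $R$ and $R'$ are generated in degree one.

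The identity $(L-s_i)L^{-1}\sigma_i(L)=s_i$ gives
$$\det(L-s_i)\det(xL-\sigma_i(L))=\det L\cdot\det(xL-(1+x)s_i).$$
After multiplication by $r_i$, this is $74P_i(x)$, where
$$P_1(x)=239x^2-54x+3,\qquad P_2(x)=166x^2-52x+4.$$
The roots of these polynomials are $(27\pm2\sqrt3)/239$ and
$(13\pm\sqrt3)/83$, so Proposition \ref{rank}(b) applies with $M=L$ and $N$
any positive power of $L$.

The degree $n$ part of $R/\mm^{[q]}$ therefore has dimension $74n^2$ for
$0<n<q$, and dimension $q^2h_L((n-q)L/q)$ for $n>q$. Dividing the sum by
$q^3$ and passing to the limit gives
$$\frac{\ehk(R)}{74}=\frac13+\int_0^{(13-\sqrt3)/83}P_2(x)\,dx
-\int_0^{(27+2\sqrt3)/239}P_1(x)\,dx.$$
By (\ref{integral}), the first integral is
$(4160+12\sqrt3)/(3\cdot83^2)$, and the second is
$(6237-16\sqrt3)/239^2$. This proves Theorem \ref{surface}. \qed

\subsection{}
Next consider the part of $R'/\mm^{[q]}$ of bidegree $(i,j)$. It is zero if
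$i,j\geq q$, by the surjectivity noted in 6.1. If $i,j<q$ it is the whole
of $H^0(L^i\otimes L'^j)$. If $i\geq q>j$, it is the cokernel in
Proposition \ref{rank}(b), with $M=L$ and $N=L^{i-q}\otimes L'^j$, and it
vanishes for $i\geq2q$. The case $j\geq q>i$ is the same with $M=L'$.

In the last two cases the hypotheses of the proposition fail only when $N$
is trivial, or when $(i,j)$ lies on one of finitely many conics. This
excludes $O(q)$ bidegrees, each contributing $O(q^2)$ to the length.
Dividing by $q^4$ and passing to the limit, we obtain
\begin{equation}
\label{double}
\begin{split}
\ehk(R')={}&\int_0^1\!\!\int_0^1\det(xL+yL')\,dx\,dy\\
&+\int_0^\infty\!\!\int_0^\infty(h_L+h_{L'})(xL+yL')\,dx\,dy.
\end{split}
\end{equation}
This expression involves neither $p$ nor $E$. Its first term is rational.
To treat the second, let $\Pi$ be the real plane spanned by $L$ and $L'$.

\begin{lemma}
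\label{log}
Let $\sigma$ be a positive definite rational matrix not lying in $\Pi$.
Then, for either sign,
$$\int_0^\infty\!\!\int_0^\infty f^\pm_\sigma(xL+yL')\,dx\,dy
=\alpha+\beta\log\gamma,$$
where $\alpha,\beta,\gamma$ are real algebraic numbers with $\beta>0$ and
$\gamma>1$.
\end{lemma}

\begin{proof}
The quadratic form $\det$ has signature $(1,2)$, and its restriction to
$\Pi$ has signature $(1,1)$. Write $\sigma=\sigma'+\sigma''$, with
$\sigma'\in\Pi$ and $\sigma''$ orthogonal to $\Pi$. Then
$\kappa=-\det\sigma''$ is a positive rational number.

Choose linear coordinates $U_0,V_0$ on $\Pi$, with real algebraic
coefficients, such that $\det=U_0V_0$ and the positive definite classes
form the positive quadrant. Put $U=U_0-U_0(\sigma')$ and
$V=V_0-V_0(\sigma')$. Then for $\xi\in\Pi$,
$$\det(\xi-\sigma)=UV-\kappa,$$
and the measure $dx\,dy$ is a positive algebraic multiple of $dU\,dV$.

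In the sector spanned by $L$ and $L'$, let $\Omega^-$ be the set where
$\xi<\sigma$ holds, and let $\Omega^+$ be the set where $\xi>\sigma$ fails.
Each of them meets every ray of the sector in a bounded initial segment of
positive length. So each is bounded by two line segments and an arc of the
hyperbola $UV=\kappa$, and the ends of the arc are distinct points with
algebraic coordinates.

On the arc of $\Omega^-$, the class $\xi-\sigma$ is non-zero and negative
semi-definite. Hence $(\xi-\sigma')\cdot L=(\xi-\sigma)\cdot L<0$, and this
arc lies on the branch $V<0$. In the same way, the arc of $\Omega^+$ lies
on the branch $V>0$. Both arcs have negative slope, and lie in the quadrant
$U_0,V_0>0$. So when the boundary is traversed anticlockwise, $V$ increases
along the arc, say from $v_0$ to $v_1$.

Now apply Stokes' theorem to
$$(UV-\kappa)\,dU\wedge dV=d\theta,\qquad
\theta=(\tfrac12U^2V-\kappa U)\,dV.$$
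The line segments contribute algebraic numbers. On the hyperbola one has
$\theta=-\frac12\kappa^2\,dV/V$, so the arc contributes
$\frac12\kappa^2\log(v_0/v_1)$. This is positive for $\Omega^-$ and
negative for $\Omega^+$. Since $f^\pm_\sigma$ equals $\mp(UV-\kappa)$ on
$\Omega^\pm$, and is zero on the rest of the sector, the lemma follows.
\end{proof}

\subsection{}
The lemma applies to the four matrices $\sigma_i(L)$ and $\sigma_i(L')$.
Indeed, $\sigma_i(L)$ is diagonal in any basis which diagonalises both $A$
and $L$, so it lies in their span. The classes $A$, $L$ and $L'$ are
linearly independent, so this span meets $\Pi$ only in the multiples of
$L$. But $\sigma_i(L)$ is not a multiple of $L$, because $P_i$ has distinct
roots. The same argument works for $L'$, since
$\lambda_j(L')=\lambda_j(L)$.

The function $h_L+h_{L'}$ is a positive rational combination of four
functions $f^\pm_\sigma$. So (\ref{double}) and Lemma \ref{log} give
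$$\ehk(R')=\alpha+\sum_{i=1}^4\beta_i\log\gamma_i,$$
with $\alpha$, $\beta_i>0$ and $\gamma_i>1$ all algebraic. The sum of
logarithms is positive. By Baker's theorem ([1], Theorem 2.2), a non-zero
linear combination of logarithms of algebraic numbers, with algebraic
coefficients, is transcendental. This proves Theorem \ref{threefold}. \qed


\section*{References}

\small

[1] {\it A. Baker,} Transcendental Number Theory, Cambridge University
Press, 1975.

[2] {\it H. Brenner,} The rationality of the Hilbert--Kunz multiplicity in
graded dimension two, Math. Ann. {\bf 334} (2006), 91--110.

[3] {\it H. Brenner,} Irrational Hilbert--Kunz multiplicities, Preprint
arXiv:1305.5873.

[4] {\it S.D. Cutkosky,} Zariski decomposition of divisors on algebraic
varieties, Duke Math. J. {\bf 53} (1986), 149--156.

[5] {\it P. Griffiths, J. Harris,} Residues and zero-cycles on algebraic
varieties, Ann. of Math. {\bf 108} (1978), 461--505.

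[6] {\it C. Han, P. Monsky,} Some surprising Hilbert--Kunz functions,
Math. Z. {\bf 214} (1993), 119--135.

[7] {\it A. Ito,} Remarks on basepoint-freeness thresholds of polarized
abelian surfaces, Preprint arXiv:2605.19353.

[8] {\it Z. Jiang, G. Pareschi,} Cohomological rank functions on abelian
varieties, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 53} (2020), 815--846.

[9] {\it A. K\"uronya, V. Lozovanu, C. Maclean,} Volume functions of linear
series, Math. Ann. {\bf 356} (2013), 635--652.

[10] {\it M. Lahoz, A. Rojas,} Chern degree functions, arXiv:2105.03263.

[11] {\it P. Monsky,} The Hilbert--Kunz function, Math. Ann. {\bf 263}
(1983), 43--49.

[12] {\it P. Monsky,} Rationality of Hilbert--Kunz multiplicities: a likely
counterexample, Michigan Math. J. {\bf 57} (2008), 605--613.

[13] {\it S. Mukai,} Semi-homogeneous vector bundles on an abelian variety,
J. Math. Kyoto Univ. {\bf 18} (1978), 239--272.

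[14] {\it D. Mumford,} Abelian Varieties, Oxford University Press, 1970.

[15] {\it A. Rojas,} The basepoint-freeness threshold of a very general
abelian surface, arXiv:2107.01896.

[16] {\it V. Trivedi,} Semistability and Hilbert--Kunz multiplicities for
curves, J. Algebra {\bf 284} (2005), 627--644.

[17] {\it H.L. Truong,} Monsky's nodal cubic and the arithmetic of
Frobenius invariants, Preprint arXiv:2611.30790.

[18] {\it K.-i. Watanabe, K.-i. Yoshida,} Hilbert--Kunz multiplicity and an
inequality between multiplicity and colength, J. Algebra {\bf 230} (2000),
295--317.

[19] Irrational Hilbert--Kunz multiplicities from abelian surfaces,
Preprint arXiv:2612.22099.

\end{document}
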